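\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\G}{{\Gamma}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\so}{{\mathfrak{so}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\proofend}{$\Box$\bigskip}
\def\proof{\paragraph{Proof.}}

\begin{document}

\title{Liouville integrability of the bicycle transformation in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Bicycle correspondence, its integrals, and the integrability conjecture} \label{intro}

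A bicycle in $\R^n$, $n\ge 2$, is a segment of length $\ell$ whose rear end may move only along the segment. Let $\G(t)$ be the front track, $v=\G'$, and let $r(t)$ be the unit vector pointing from the rear end to the front one. The constraint reads
\begin{equation} \label{bike}
\ell r'=v-(v\cdot r)r.
\end{equation}
For a closed curve $\G$, the period map of (\ref{bike}) is a M\"obius transformation of $S^{n-1}$, the {\it bicycle monodromy} \cite{LT}. A periodic solution gives a second closed curve $\G-2\ell r$, which is said to be in the {\it bicycle correspondence} with $\G$. Tabachnikov \cite{Ta} conjectured that this correspondence is Liouville integrable for every $n$. In this paper we prove the conjecture and construct the invariant tori.

We start with notation and known results. Curves are smooth, parameterized by $\R/\Z$, and taken modulo translations; accordingly, vector fields along them are taken modulo constants. We use the $C^\infty$ topology. Corresponding curves have equal speeds, so we take as the phase space the set $\PP$ of curves of constant non-zero speed. The two 2-forms of \cite{Ta} are
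$$
\omega(u,w)=\int u'\cdot w\ dt,\qquad \Omega(u,w)=\int\det(v,u,w)\ dt,
$$
the latter being defined for $n=3$.

Bivectors are identified with skew-symmetric matrices by $(a\wedge b)x=(a\cdot x)b-(b\cdot x)a$, and their scalar product is given by $\langle Q,a\wedge b\rangle=Qa\cdot b$. The {\it area bivector} of a curve is $A=\int\G\wedge\G'\,dt\in\so(n)$. Add a unit vector $e_0$ orthogonal to $\R^n$, and set, for $z\in\C$,
\begin{equation} \label{lax}
\Psi'=z\,(e_0\wedge v)\,\Psi,\quad \Psi(0)=1,\qquad M(z)=\Psi(1)\in SO(n+1,\C).
\end{equation}
For $z=i/\ell$, multiplying the zeroth coordinate by $i$ turns (\ref{lax}) into a real Lorentzian system. Its null solutions are proportional to $\exp(\ell^{-1}\int_0^t v\cdot r)\,(1,r)$, where $r$ solves (\ref{bike}). Thus $M(i/\ell)$ represents the bicycle monodromy. The {\it monodromy integrals} are the Taylor coefficients of $\det(\mu-M(z))$ in $\mu$ and $z$.

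\begin{theorem}[\cite{Ta}, Theorems 2, 4, 6; see also \cite{BLPT,TT}] \label{known}
The bicycle correspondence preserves the monodromy integrals, the bivector $A$, the form $\omega$ and, for $n=3$, the form $\Omega$.
\end{theorem}

By a {\it level set} we mean a common level set in $\PP$ of the monodromy integrals and of $A$. If $M(i/\ell)$ has an eigenvalue greater than 1, then (\ref{bike}) has a unique attracting periodic solution $r$, and we define the {\it bicycle transformation} by ${\cal B}_\ell(\G)=\G-2\ell r$. Its domain is a union of level sets, and we shall see that it contains any given level set if $\ell$ is small.

Here is our main result. The {\it regular} and {\it strongly regular} curves that appear in it are defined by explicit spectral conditions in Section \ref{regular}.

\begin{theorem} \label{main}
Let $n\ge 2$.
\begin{enumerate}
\item[(i)] The monodromy integrals Poisson commute with each other and with $A$ with respect to $\omega$. For $n=3$, they also commute with each other with respect to $\Omega$.
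\item[(ii)] Every level set is compact.
\item[(iii)] The regular curves form an open dense subset of $\PP$, and the strongly regular ones form a dense $G_\delta$ subset. Both sets are unions of level sets.
\item[(iv)] At a strongly regular curve, the Hamiltonian vector fields of the monodromy integrals span a dense subspace of the common kernel of the differentials of these integrals and of $A$. Infinitely many of these differentials are linearly independent.
\item[(v)] The level set of a regular curve has finitely many connected components. Each is a torus, that is, a product of at most countably many circles, and it is infinite-dimensional if the curve is strongly regular. The Hamiltonian flows of the coefficients of $\det(\mu-M(z))$, $z\in\R$, act on these tori by translations. So does a power of ${\cal B}_\ell$, for every $\ell$ for which ${\cal B}_\ell$ is defined there. In particular, the orbits of ${\cal B}_\ell$ are almost periodic in the $C^\infty$ topology.
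\end{enumerate}
\end{theorem}

Part (i) is Conjecture 2 of \cite{Ta}. Conjecture 1 of \cite{Ta} asks for a complete family of independent integrals in involution, leaving the meaning of completeness open. We obtain it in the usual sense: after adding finitely many functions of $A$, the closed span of the Hamiltonian fields at a generic curve is Lagrangian (Corollary \ref{lagr}). The description of the tori in (v) is topological; we do not construct action coordinates transverse to them. Some curves must be excluded, see Remark \ref{circle}.

The earlier results concern $n\le 3$. Theorem 5 of \cite{Ta} says that, in $\R^3$, the correspondence preserves the integrals of the filament equation and commutes with their flows. The relation between these integrals and the monodromy was developed in \cite{BLPT,CKPP}. These results do not address completeness. Isospectral tori of infinite dimension go back to McKean and Trubowitz \cite{MT}. The result closest to (v) is the Arnold--Liouville theorem of Kappeler and Topalov \cite{KT} for the focusing non-linear Schr\"odinger equation, near potentials with simple periodic spectrum. It concerns the $2\times2$ spectral problem associated with the curvature of a curve in $\R^3$. For $n\ge4$ one has the spectral problem of the vector mKdV equation (cf. \cite{SW}), whose leading term has a non-abelian centralizer. Our proof uses neither a spectral curve nor the Abel map.

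Part (i) is the easy part, and its proof is a variant of the standard Lenard--Magri argument. Commuting families of iterated integrals for the bracket of $\omega$ also appear in the work of Pohlmeyer and Rehren on closed strings \cite{PR}.

\section{Hamiltonian fields of the monodromy integrals} \label{fields}

The form $\omega$ is non-degenerate on $\PP$. Indeed, $T_\G\PP$ consists of the fields $u$ with $u'\cdot v$ constant. Its $\omega$-orthogonal consists of the fields $av$ with $\int a\,dt=0$, and such a field is tangent to $\PP$ only if $a=0$.

Let $f$ be a smooth function on $SO(n+1)$, invariant under conjugation by $O(n+1)$, and let $z\ne0$ be real. Set $I_{f,z}(\G)=f(M(z))$. For polynomial $f$, the formulas below hold for complex $z$ as well. A variation $u$ of the curve gives
\begin{equation} \label{var}
M^{-1}\delta M=z\int_0^1\Ad\Psi(t)^{-1}(e_0\wedge u')\ dt.
\end{equation}
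The gradient $\nabla f(M)\in\so(n+1)$ commutes with $M$. Hence $Q=\Ad\Psi(t)\nabla f(M)$ is a periodic solution of $Q'=z[e_0\wedge v,Q]$. Write $Q=-K+z\,e_0\wedge q$ with $K\in\so(n)$. Then
\begin{equation} \label{qK}
q'=Kv,\qquad K'=z^2\,q\wedge v,
\end{equation}
and (\ref{var}) gives $dI_{f,z}(u)=\omega(u,z^2q)$. Thus $z^2q$ is the Hamiltonian field of $I_{f,z}$. It preserves the speed, since $q'\cdot v=0$.

\paragraph{Proof of Theorem \ref{main} (i).}
Let $(q,K)$ and $(\tilde q,\tilde K)$ be periodic solutions of (\ref{qK}) with parameters $z$ and $\tilde z$. Then
$$
\langle K,\tilde K\rangle'=-z^2\,\tilde q'\cdot q-\tilde z^2\,q'\cdot\tilde q.
$$
Integration yields $(z^2-\tilde z^2)\,\omega(q,\tilde q)=0$. So the functions $I_{f,z}$ commute, the case $z^2=\tilde z^2$ following by continuity. Hence the monodromy integrals commute. Also, $dA(z^2q)=2z^2\int q\wedge v\,dt=2\int K'\,dt=0$.

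For $n=3$, write $Kx=b\times x$. Then $q'=b\times v$ and $b'=z^2q\times v$, so that $dI_{f,z}(u)=\Omega(u,-z^2b)$. The $\Omega$-bracket of two of our functions is therefore a multiple of $\omega(b,\tilde q)$. The pair $(b,z^2q)$ solves the same system as $(q,b)$, so this bracket vanishes too.
\proofend

\begin{lemma} \label{flows}
The flows of the functions $I_{f,z}$ are defined for all time, preserve the level sets, and commute with each other and with the maps ${\cal B}_\ell$.
\end{lemma}

\proof The flow is $\dot v=z^2Kv$, a smooth ordinary differential equation in each Banach space $C^m$. It preserves $|v|$ pointwise. One has $|Q|\le\max|\nabla f|$, so the equation for $Q$ bounds $\|K\|_{C^m}$ in terms of $\|v\|_{C^{m-1}}$. Induction on $m$ and Gronwall's inequality give global existence. By the preceding proof, the flows commute and preserve the level sets.

The map ${\cal B}_\ell$ is smooth, because an eigenvalue greater than 1 of a Lorentz matrix is simple. The new curve has velocity $2(v\cdot r)r-v$, and $-r$ is its repelling periodic solution. So ${\cal B}_\ell$ is a diffeomorphism of its domain, whose inverse is given by the repelling solution. By Theorem \ref{known}, it preserves $\omega$ and $I_{f,z}$, and hence the Hamiltonian field of $I_{f,z}$.
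\proofend

\section{Short bicycles. Compactness} \label{short}

Scaling a curve by the factor $L$ replaces $M(z)$ with $M(Lz)$, so in computations we may assume that the length is 1. Let $\kappa=v'$, and let $\nabla$ be the covariant derivative in the normal bundle. Choose a frame $F(t)\in O(n)$ such that $Fe_1=v$ and the other vectors are $\nabla$-parallel. Then
$$
F'=F\,(e_1\wedge k),\qquad F(t+1)=F(t)h,
$$
where $k(t)\in\R^{n-1}=\operatorname{span}(e_2,\dots,e_n)$, and $h\in SO(n-1)$ is the {\it normal holonomy}. Let $F$ fix $e_0$, and set $J=e_0\wedge e_1$ and $\Phi=F^{-1}\Psi F(0)$. Then
\begin{equation} \label{frame}
\Phi'=(zJ-e_1\wedge k)\,\Phi,\qquad \widehat M(z):=F(0)^{-1}M(z)F(0)=h\,\Phi(1).
\end{equation}

\begin{lemma} \label{asym}
For $0\le t\le1$ and $|z|\ge1$, one has $\Phi(t)=e^{tzJ}+O(e^{|\im z|}/|z|)$. For a curve of length $L$, one has, coefficientwise in $\mu$,
\begin{equation} \label{char}
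\det(\mu-M(z))=(\mu^2-2\mu\cos Lz+1)\det(\mu-h)+O(e^{L|\im z|}/|z|).
\end{equation}
The estimates are locally uniform in $\G$.
\end{lemma}

\proof Since $[J,e_0\wedge k]=e_1\wedge k$, the substitution $\Phi=\exp(z^{-1}e_0\wedge k)\Phi_1$ gives $\Phi_1'=(zJ+O(1/|z|))\Phi_1$. On every exterior power of $\C^{n+1}$, the operator $J$ is skew-Hermitian with eigenvalues among $0,\pm i$. Gronwall's inequality therefore gives the first estimate in every exterior power. Taking traces, we obtain (\ref{char}).
\proofend

Letting $z\to i\infty$ in (\ref{char}), we see that the length and the spectrum of $h$ are constant on a level set.

\paragraph{Proof of Theorem \ref{main} (ii).}
We look for a periodic solution of (\ref{bike}) in the form $r=cv+y$, with $y$ normal and $c=\sqrt{1-|y|^2}$. The equation becomes
$$
(1+\ell\nabla)y=(1-c)y-\ell c\kappa.
$$
The operator $(1+\ell\nabla)^{-1}$ has norm at most 1 on continuous periodic normal fields. For small $\ell$, the right hand side is a $\frac12$-contraction of a fixed small ball. So there is a solution, and it is $O(\ell^N)$-close to any small field that satisfies the equation up to $O(\ell^N)$. Hence the formal solution
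$$
y\sim\sum_{m\ge1}\ell^m y_m,\qquad y_m=(-1)^m\nabla^{m-1}\kappa+(\hbox{terms of degree}\ge3),
$$
is an asymptotic expansion. Here $y_m$ has weight $m$ if $\nabla^j\kappa$ is given weight $j+1$.

The number $\exp(\ell^{-1}\int c\,dt)>1$ is the largest eigenvalue of $M(i/\ell)$. Therefore ${\cal B}_\ell$ is defined for small $\ell$, and the coefficients of the expansion of $\int c\,dt$ are constant on a level set. After integration by parts, the coefficient of $\ell^{2m+2}$ is
$$
\frac{(-1)^{m+1}}{2}\int|\nabla^m\kappa|^2\,dt+\int P_m\,dt,
$$
where $P_0=0$, and each monomial of $P_m$ has at least four factors and at most $2m-2$ derivatives in total.

Thus $\|\kappa\|_{L^2}$ is fixed. Next, $\int|\kappa|^4dt\le C(1+\|\nabla\kappa\|_{L^2})$, so the case $m=1$ bounds $\|\nabla\kappa\|_{L^2}$. For $m\ge2$, integrate by parts until no factor in $P_m$ has more than $m-1$ derivatives. At most two factors of a monomial then have exactly $m-1$ derivatives, so $\int P_m\,dt$ is bounded in terms of $\|\kappa\|_{H^{m-1}}$. By induction, all derivatives of $v$ are bounded on the level set. Being closed, this set is compact.
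\proofend

\section{Regular curves} \label{regular}

Let $d=n(n+1)/2$ and $s=\lfloor (n+1)/2\rfloor$ be the dimension and the rank of $SO(n+1)$. For $g\in SO(n+1,\C)$, the operator $1-\Ad g$ has rank at most $d-s$. Let $D(g)$ be the sum of its principal minors of order $d-s$. This is the Weyl discriminant $\prod_\alpha(1-\alpha(g))$, where the roots $\alpha$ are evaluated on the semisimple part of $g$. It does not vanish if $g$ has simple spectrum. Set
$$
\Delta(z)=D(M(z)).
$$
This entire function is non-negative on the real axis. We call a curve {\it regular} if
\begin{enumerate}
\item[(R1)] $A$ has simple spectrum;
\item[(R2)] $h$ has simple spectrum;
\item[(R3)] the non-real zeros of $\Delta$ are simple, and its non-zero real zeros are double.
\end{enumerate}
A regular curve is {\it strongly regular} if $\Delta$ has no non-zero real zeros. These conditions depend only on the level set. Condition (R3) is modeled on the spectral condition in \cite{KT}. Its role is that of the rank condition in Bolsinov's completeness criterion for finite-dimensional Poisson pencils \cite{Bo}.

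Conditions (R1) and (R2) control $z=0$ and $z=\infty$. Iterating (\ref{lax}), one finds
\begin{equation} \label{zero}
M(z)=1-\frac{z^2}{2}A+O(z^3).
\end{equation}
Under (R1), the centralizer of $A$ in $\so(n+1)$ has dimension $s$. So $z^{-2}(1-\Ad M(z))$ has rank $d-s$ at $z=0$, and $z^{-2(d-s)}\Delta(z)$ does not vanish there. As $|\im z|\to\infty$, the polynomial (\ref{char}), divided by $-2\cos Lz$, tends to $\mu\det(\mu-h)$. Thus, under (R2), the matrix $M(z)$ has simple spectrum for large $|\im z|$, and hence for all $z$ outside a discrete set.

\begin{lemma} \label{open}
The set of regular curves is open.
\end{lemma}

\proof Conditions (R1) and (R2) are open. By the above, and locally uniformly in the curve, $\Delta$ has no zeros with small $z\neq 0$ or with large $|\im z|$. In a horizontal strip, $\Delta(z)=D(he^{LzJ})+O(1/|z|)$. The main term is a non-zero multiple of $\prod_a(1-ae^{iLz})(1-ae^{-iLz})$, the product being over the eigenvalues of $h$, and its zeros are real and double.

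By Rouch\'e's theorem, the large zeros of $\Delta$ lie in disjoint discs with real centers, with total multiplicity two in each disc. Since the zeros are symmetric with respect to the real axis, they satisfy (R3). The same argument shows that (R3) persists under perturbation for the finitely many remaining zeros.
\proofend

For $z\ne0$, let ${\mathfrak g}_z$ be the real Lie algebra generated by $z\,e_0\wedge\R^n$, and let $G_z$ be the corresponding connected group. Then $M(z)\in G_z$. The algebra ${\mathfrak g}_z$ contains $z^2\so(n)$ and $z^3e_0\wedge\R^n$. So it is $\so(n+1)$ for real $z$, a copy of $\so(n,1)$ for imaginary $z$, and $\so(n+1,\C)$ otherwise. We call these three sets of values of $z$ the {\it strata}.

The proof of the next lemma adapts Sussmann's construction of universal inputs \cite{Su}. In it, and in the proof of (iii), we do not require the speed to be constant.

\begin{lemma} \label{subm}
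There is a dense set of closed curves at which the maps $\G\mapsto M(z)\in G_z$ are submersions for all $z\ne0$.
\end{lemma}

\proof By (\ref{var}), if such a map is not a submersion, then there is a non-zero real functional $\varphi$ on ${\mathfrak g}_z$ such that
\begin{equation} \label{bad}
\varphi\big(\Ad\Psi(t)^{-1}(z\,e_0\wedge a)\big)\ \hbox{is independent of $t$ for every $a\in\R^n$.}
\end{equation}
The pairs $(z,\varphi)$ form a disjoint union of three finite-dimensional manifolds. Let $Z(\tau)$ be the real analytic subset of those pairs for which (\ref{bad}) holds on $[0,\tau]$. It depends only on $v|_{[0,\tau]}$.

Fix $\tau<\tau_1<1$ and a pair $(z,\varphi)$. Consider the perturbations of $\G$, supported in $[\tau,\tau_1]$, after which (\ref{bad}) fails on $[0,\tau_1]$. They form an open set. By analytic dependence on the perturbation, this set is dense unless it is empty.

Suppose that it is empty. Every element of $G_z$ is a product of factors $\exp(z\,e_0\wedge a)$. So a large perturbation can bring $\Psi((\tau+\tau_1)/2)$ arbitrarily close to any element of $G_z$, the second half of the interval being used to return to $\G$. Hence $\varphi$ vanishes on $\Ad g\,(\xi)-\xi$ for all $g\in G_z$ and all generators $\xi=z\,e_0\wedge a$. These elements span an ideal with abelian quotient. Since ${\mathfrak g}_z$ is semisimple, $\varphi=0$, a contradiction.

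By Baire's theorem, an arbitrarily small perturbation supported in $[\tau,\tau_1]$ violates (\ref{bad}) for all pairs in a countable dense subset of $Z(\tau)$. Then $Z(\tau_1)$ is nowhere dense in $Z(\tau)$, so it is empty or has smaller dimension. After finitely many steps no pairs remain.
\proofend

\paragraph{Proof of Theorem \ref{main} (iii).}
First, the set $\Sigma=\{D=0,\ dD=0\}$ has complex codimension at least two in $SO(n+1,\C)$. Indeed, the elements whose semisimple parts lie in a given conjugacy class form a set of codimension $s$ \cite{St}. So the elements on which two non-proportional roots equal 1 form a set of codimension at least two. Any other zero of $D$ has conjugates arbitrarily close to a semisimple element $g$ whose centralizer algebra is the sum of ${\mathfrak{sl}}_2$ and its center. On the slice $ge^\xi$, with $\xi$ in this algebra, $D$ is a non-vanishing function times the determinant of the ${\mathfrak{sl}}_2$-component of $\xi$. There $\Sigma$ has codimension three.

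Let $S$ be a compact subset of a stratum. Near a curve from Lemma \ref{subm}, choose a finite-dimensional family of curves on which $M(z)$ is a submersion for all $z$ near $S$ in this stratum. The real codimension of $\Sigma\cap G_z$ in $G_z$ exceeds the dimension of the stratum. By Sard's theorem, for almost every curve of the family, the map $z\mapsto M(z)$ avoids $\Sigma$ on $S$ and is transverse to $\{D=0\}$ there. Thus the open condition that $\Delta$ has no multiple zeros in $S$ is dense. By Baire's theorem, for a dense $G_\delta$ set of curves all non-zero zeros of $\Delta$ are simple. None of them is real, because $\Delta\ge0$ on $\R$.

Condition (R1) is dense because $\G\mapsto A$ is a polynomial map onto $\so(n)$. Condition (R2) is vacuous for $n=2$. For $n\ge3$, the matrix $h$ is the holonomy of $S^{n-1}$ along the loop $v/|v|$, and the holonomy group of the sphere is $SO(n-1)$. Take a loop whose holonomy has simple spectrum, and add back-and-forth excursions so that its convex hull has the origin in its interior. This loop is the tangent indicatrix of a closed curve $\G_1$. Given an immersed curve $\G$, after a generic rotation of $\G_1$ all the curves $\G+\varepsilon\G_1$, $\varepsilon\ge0$, are immersed. They satisfy (R2) for large $\varepsilon$ and hence, by analyticity, for some arbitrarily small $\varepsilon$.

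All these conditions are invariant under reparameterization, so strongly regular curves form a dense $G_\delta$ subset of $\PP$. Together with Lemma \ref{open}, this proves (iii).
\proofend

\section{Completeness of the integrals} \label{complete}

Let $\LL$ be the span of the Hamiltonian fields of the monodromy integrals at $\G$. Let $W$ be the space of smooth fields $u$ such that $u'\cdot v=0$, $dA(u)=0$, and $\delta M(z)$ is tangent to the conjugacy class of $M(z)$ for every real $z$. Let $W^m$ be the space of fields of Sobolev class $H^m$ with the same properties. These spaces are closed. By Lemma \ref{flows}, they contain the Hamiltonian fields of all $I_{f,z}$, and hence they contain $\LL$.

\begin{theorem} \label{dense}
If $\G$ is regular, then $\LL$ is dense in $W^m$ for every $m\ge2$. Consequently, $\LL$ is dense in $W$.
\end{theorem}

\proof Let $u\in W^m$, and let $\varphi$ be a continuous functional on the $H^m$ fields modulo constants that vanishes on $\LL$; we extend it complex linearly. We need to show that $\varphi(u)=0$. For this we construct an entire function that equals $\varphi(u)$ at the origin and decays along four rays.

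Consider the inhomogeneous version of (\ref{qK}):
\begin{equation} \label{inhom}
q'=Kv+u',\qquad K'=z^2\,q\wedge v.
\end{equation}
For $z\neq0$, its solutions are given by
\begin{equation} \label{sol}
-K+z\,e_0\wedge q=\Ad\Psi(t)B+\delta\Psi(t)\Psi(t)^{-1},
\end{equation}
where $B\in\so(n+1,\C)$. Such a solution is periodic if and only if
\begin{equation} \label{lin}
(1-\Ad M(z))B=\delta M(z)M(z)^{-1}.
\end{equation}

{\it Step 1: equation (\ref{lin}) has a holomorphic solution near every $z_0\in\C$.}
By the definition of $W^m$, it is solvable for real $z$. So its augmented matrix has rank at most $d-s$ for all real $z$, and hence for all complex $z$. Therefore it is solvable wherever $1-\Ad M(z)$ has rank $d-s$, and holomorphically so near such a point.

Suppose that the rank drops at $z_0\ne0$. The rank of $1-g$ is even for every $g\in SO(d,\C)$, so it drops by at least two. Bring $1-\Ad M(z)$ to the Smith normal form over the ring of germs of holomorphic functions at $z_0$. The non-zero diagonal entries are $(z-z_0)^{a_i}$, $1\le i\le d-s$, and at least two of the $a_i$ are positive. The function $\Delta$ vanishes at $z_0$ to order at least $\sum a_i$. By (R3), the point $z_0$ is real and all $a_i\le1$. Solvability at $z_0$ and at the nearby points now implies that each entry of the right hand side is divisible by the corresponding diagonal entry, as needed.

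Finally, let $z_0=0$. By (\ref{zero}) and $dA(u)=0$, one has $\delta M=O(z^3)$. Since $z^{-2}(1-\Ad M)$ has constant rank near 0, there is a holomorphic solution with $B=O(z)$. By (\ref{sol}), the field $q$ is then holomorphic at $z=0$, and it equals $u$ there, up to a constant.

{\it Step 2: the function $\chi(z)=\varphi(q)$ is entire, of order at most 1.}
Two periodic solutions of (\ref{inhom}) differ by a periodic solution of (\ref{qK}). If $M(z)$ has simple spectrum, its centralizer in $\so(n+1,\C)$ is spanned by the matrices $M^j-M^{-j}$, which are multiples of the gradients of $\operatorname{tr}M^j$. The Hamiltonian field of $\operatorname{tr}M(z)^j$ is an entire function of $z$ with Taylor coefficients in $\LL$, so $\varphi$ annihilates it. Thus $\varphi(q)$ does not depend on the choice of the solution for $z$ outside a discrete set. The local solutions from Step 1 therefore define one entire function $\chi$, and $\chi(0)=\varphi(u)$.

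Solving (\ref{lin}) by Cramer's rule represents $\chi$ as a quotient of two entire functions of exponential type. An entire quotient of this kind has order at most 1.

{\it Step 3: $\chi(z)\to0$ as $z\to\infty$ with $z^2$ imaginary.}
Assume that the length is 1, and write $q=av+y$ and $K=v\wedge p+R$, where $y,p$ are normal vectors and $R$ is a normal bivector. Since $u'$ is normal, (\ref{inhom}) becomes
$$
a'=\kappa\cdot y,\quad p=\nabla y+a\kappa-u',\quad \nabla p=R\kappa-z^2y,\quad \nabla R=p\wedge\kappa.
$$
In particular,
\begin{equation} \label{second}
\nabla^2y+z^2y=\nabla u'+R\kappa-\nabla(a\kappa).
\end{equation}
By (R2), the periodic parallel normal bivectors form a space of dimension $s-1$. Call a periodic solution {\it normalized} if $R$ is $L^2$-orthogonal to this space and $\int a\,dt=0$. These are $s$ linear conditions. For a normalized solution, the Sobolev norms satisfy
$$
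\|a\|_{j+1}\le C\|y\|_j\quad(0\le j\le m),\qquad \|R\|_{m-1}\le C\|p\|_{m-2}\le C(\|y\|_{m-1}+\|u\|_{m}).
$$
The operator $\nabla^2$ is self-adjoint and $z^2$ is imaginary, so (\ref{second}) gives, for $|z|\ge1$,
$$
\|y\|_m+|z|^2\|y\|_{m-2}\le C(\|u\|_m+\|y\|_{m-1}).
$$
For large $|z|$, interpolation absorbs the last term into the left hand side. Hence
\begin{equation} \label{est}
\|q\|_m+|z|^2\|q\|_0\le C\|u\|_m.
\end{equation}

Taking $u=0$, we see that the only normalized periodic solution of (\ref{qK}) is zero. The periodic solutions of (\ref{qK}) form an $s$-dimensional space, so any periodic solution of (\ref{inhom}) can be normalized by adding one of them. This does not change $\varphi(q)$. By (\ref{est}), the normalized fields $q$ tend to zero weakly in $H^m$, and so $\chi(z)\to0$.

The four rays of Step 3 divide the plane into right angles. By Step 2 and the Phragm\'en--Lindel\"of principle, $\chi$ is bounded. Hence $\chi=0$, and $\varphi(u)=0$.
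\proofend

\paragraph{Proof of Theorem \ref{main} (iv).}
Let $u\in T_\G\PP$ lie in the common kernel. We show that $u\in W$. A shift of the parameter conjugates $M(z)$, so $v\in W$. By Theorem \ref{dense}, $\omega(u,v)=0$, that is, the constant $u'\cdot v$ vanishes. Next, (\ref{lin}) is solvable whenever $M(z)$ has simple spectrum. As in Step 1, it is then solvable whenever $\Delta(z)\ne0$, and in particular for all real $z\ne0$. Thus the common kernel equals $W$, and Theorem \ref{dense} applies. That $W$, and hence $\LL$, is infinite-dimensional is shown at the end of the proof of (v).
\proofend

The components of $A$ do not commute with each other. The Hamiltonian field of $\langle\xi,A\rangle$ is the infinitesimal rotation $2\xi\G$, and $\omega(\eta\G,\xi\G)=\frac12\langle A,[\xi,\eta]\rangle$. By a theorem of Mishchenko and Fomenko \cite{MF}, there are finitely many polynomials $f_i$ on $\so(n)$ whose gradients, at every point $A$ of a non-empty Zariski open set, span a maximal isotropic subspace $V$ of the form $\langle A,[\cdot,\cdot]\rangle$. (For $n=2$, take a linear function.)

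\begin{corollary} \label{lagr}
The monodromy integrals and the functions $f_i(A)$ are commuting integrals of the bicycle correspondence. On a dense $G_\delta$ subset of $\PP$, the closed span of their Hamiltonian fields coincides with its own $\omega$-orthogonal.
\end{corollary}

\proof The functions commute by part (i) and by the choice of the $f_i$. Take a strongly regular curve with $A$ in the above open set, and let $u$ be $\omega$-orthogonal to $\LL+V\G$. The functional $\xi\mapsto\omega(u,\xi\G)$ vanishes on $V$. Since $V$ is maximal isotropic, this functional equals $\xi\mapsto\omega(\eta\G,\xi\G)$ for some $\eta\in V$. Then $u-\eta\G$ is annihilated by $dA$ and by the differentials of the monodromy integrals, so it lies in the closure of $\LL$.
\proofend

\section{Invariant tori} \label{tori}

Let $X$ be the level set of a regular curve, scaled to length 1. Since $X$ is compact, its topology is given by the $H^2$ distance, and the estimates of Lemma \ref{asym} are uniform on it. Let $\mathfrak a$ be the span of the Hamiltonian fields of all $I_{f,z}$, restricted to $X$. For $Y\in\mathfrak a$, let $e^Y$ be its time-one map, and let $|Y|=\max_X\|Y\|_{H^2}$. These maps form an abelian group, and $e^Y$ moves each point by at most $|Y|$.

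In finite dimensions, completeness of the integrals implies that the orbits of the flows are open in the level set. The following is our substitute.

\begin{proposition} \label{key}
For every $x_0\in X$ and $\varepsilon>0$, the closure $V_\varepsilon(x_0)$ of the set $\{e^Yx_0:\ |Y|\le\varepsilon\}$ is a neighborhood of $x_0$ in $X$.
\end{proposition}

To prove it, we show that each high Fourier mode of the curvature is nearly confined to a circle, and that one of our flows rotates this circle. Theorem \ref{dense} then takes care of the remaining directions.

We first choose coordinates. Fix a matrix $h$ representing the common $O(n-1)$-conjugacy class of the holonomies on $X$. The pairs consisting of $v(0)$ and the holonomy operator on $v(0)^\perp$ lie in a single $O(n)$-orbit. Near $x_0$, we may therefore choose $F(0)$ as a smooth function of this pair, so that the holonomy matrix is always $h$. We represent a curve by the point $x=(F(0),k)$ of the Hilbert space
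$$
\EE=\R^{n\times n}\oplus L^2([0,1],\R^{n-1}).
$$
The maps from $v\in H^1$ to $x$ and back are restrictions of smooth maps on open subsets of Hilbert spaces. So the two distances are locally equivalent, and we may regard tangent vectors as elements of $\EE$.

Let $\zeta_1<\zeta_2<\dots$ be the positive numbers $\zeta$ for which $e^{i\zeta}$ is an eigenvalue of $h$; they grow linearly with the index. Let $\EE_j\subset\EE$ be the space of solutions of
$$
\beta''=-\zeta_j^2\beta,\qquad \beta(t+1)=h^{-1}\beta(t).
$$
By (R2), these spaces are planes. As eigenspaces of a self-adjoint problem, they are mutually orthogonal, and their closed span has finite codimension in $\EE$. Let $\pi_j$ be the orthogonal projection on $\EE_j$.

\begin{lemma} \label{modes}
For all large $j$, there are numbers $\rho_j=O(1/j)$ and maps $w_j$ from a fixed neighborhood of $x_0$ in $X$ to $\EE_j$, such that $\|w_j\|=\rho_j$ and
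\begin{equation} \label{w}
w_j(y)-w_j(x)=\pi_j(y-x)+O(\|y-x\|/j).
\end{equation}
Each $w_j$ extends smoothly to an open subset of $\EE$. If $\rho_j>0$, there is a field $Y_j\in\mathfrak a$, independent of $x_0$, such that
\begin{equation} \label{Y}
Y_j(x)=t_j(x)+O(1/j),
\end{equation}
where $t_j$ is the unit vector $w_j/\rho_j$ turned through $90^\circ$ in $\EE_j$.
\end{lemma}

\proof Let $g_j=he^{\zeta_jJ}$; there are only finitely many such matrices. The centralizer $\mathfrak c$ of $g_j$ in $\so(n+1)$ is the orthogonal sum of $\R J$, the centralizer of $h$ in $\so(n-1)$, and a plane $\Pi$ of elements of the form $e_0\wedge\alpha+e_1\wedge\beta$ with $\alpha,\beta\in\R^{n-1}$. The operator $\ad J$ turns $\Pi$ through $90^\circ$. Since $\mathfrak c$ has rank $s$ and dimension $s+2$, the algebra ${\mathfrak s}=[{\mathfrak c},{\mathfrak c}]$ is 3-dimensional. It is the orthogonal sum $\R\eta\oplus\Pi$, where $\eta\ne0$ is the projection of $J$ on $\mathfrak s$.

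For $E\in\Pi$, write
$$
\Ad(e^{t\zeta_jJ})E=e_0\wedge\alpha_E(t)+e_1\wedge\beta_E(t).
$$
Then $\beta_E'=\zeta_j\alpha_E$, $\alpha_E'=-\zeta_j\beta_E$, and $\alpha_E=\beta_{[J,E]}$. The map $E\mapsto \widehat E=-2\beta_E$ is an isomorphism $\Pi\to\EE_j$, and $\|\widehat E\|^2=2|E|^2$.

By the slice theorem, the elements near the $O(n+1)$-conjugacy class of $g_j$ have the form $\gamma g_je^\xi\gamma^{-1}$ with small $\xi\in\mathfrak c$, and the formula
$$
N(\gamma g_je^\xi\gamma^{-1})=\Ad\gamma\,(\xi_{\mathfrak s})
$$
defines a smooth equivariant map; the subscript denotes the orthogonal projection. Its differential at $g_j$ is $g_jZ\mapsto Z_{\mathfrak s}$. The invariant function $|N|^2/2$ has gradient $N$, because $\xi_{\mathfrak s}$ commutes with $\xi$. Using a cutoff, extend it to a smooth invariant function $f$ on $SO(n+1)$.

By Lemma \ref{asym} and Cauchy's estimate, on a real interval of fixed small length around $\zeta_j$,
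$$
N(\widehat M(z))=(z-\zeta_j)\eta+O(1/j)
$$
in the $C^1$ norm. The function $|N(\widehat M(z))|$ depends only on the conjugacy classes, so it is the same for all curves in $X$. Let $z_j$ be a point where it attains its minimum $\sigma_j$. Then $z_j-\zeta_j$ and $\sigma_j$ are $O(1/j)$, and $\widehat M(z_j)=g_j+O(1/j)$.

The vector $N_j=N(\widehat M(z_j))$ has length $\sigma_j$ and lies in $\Ad\gamma\,({\mathfrak s})$ for some $\gamma=1+O(1/j)$. By minimality, it is orthogonal to the $z$-derivative of $N(\widehat M(z))$, which is $\eta+O(1/j)$. Hence
$$
N_j=E_j+E_j^\perp,\qquad E_j\in\Pi,\quad E_j^\perp\perp\Pi,\quad |E_j^\perp|=O(\sigma_j/j).
$$
Set $\rho_j=\sqrt2\,\sigma_j$ and
\begin{equation} \label{defw}
w_j=(1-|E_j^\perp|^2/\sigma_j^2)^{-1/2}\,\widehat E_j,
\end{equation}
with $w_j=0$ if $\sigma_j=0$. Then $\|w_j\|=\rho_j$.

Consider two curves with curvatures $k$ and $\tilde k$. By (\ref{frame}), $(\Phi^{-1}\tilde\Phi)'=-\Phi^{-1}(e_1\wedge(\tilde k-k))\tilde\Phi$. So their matrices $\widehat M(z_j)$ differ by $g_jZ+O(\|\tilde k-k\|/j)$, where
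$$
Z=-\int_0^1\Ad(e^{-t\zeta_jJ})(e_1\wedge(\tilde k-k))\ dt.
$$
Both matrices are $O(1/j)$-close to $g_j$, so the vectors $N_j$ differ by $Z_{\mathfrak s}+O(\|\tilde k-k\|/j)$. For $E\in\Pi$, one has $\langle Z,E\rangle=-\int(\tilde k-k)\cdot\beta_E\,dt$, which means that $\widehat{Z_\Pi}=\pi_j(\tilde k-k)$. This proves (\ref{w}) with $\widehat E_j$ in place of $w_j$. The partial derivatives of (\ref{defw}) with respect to $\widehat E_j$ and $E_j^\perp$ are $1+O(1/j^2)$ and $O(1/j)$, and (\ref{w}) follows.

Let $\sigma_j>0$, and let $Q=-K+z_je_0\wedge q$ be the periodic solution with $Q(0)=N(M(z_j))/\sigma_j$. Set $Y_j=\sqrt2\,q/z_j$. This is a constant multiple of the Hamiltonian field of $I_{f,z_j}$. If the frame is moved by $\dot F=\sqrt2\,KF/z_j$, then $h$ does not change, and (\ref{qK}) gives
$$
\dot k=-\sqrt2\,z_jF^{-1}q^\perp,
$$
where $q^\perp$ is the normal part of $q$. Since $F^{-1}QF=\Ad\Phi(t)N_j/\sigma_j$, we obtain $\dot k=-\sqrt2\,\alpha_{E}+O(1/j)$ with $E=E_j/|E_j|$. The main term is $-\sqrt2\,\beta_{[J,E]}=t_j$. Finally, $v(0)$ and the holonomy operator move with speed $O(1/j)$. So for our choice of frames $\dot F(0)=O(1/j)$, and passing to this choice changes $\dot k$ by $O(1/j)$. This proves (\ref{Y}).
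\proofend

Choose a large $j_0$. Let $\EE_0$ be the orthogonal complement of the planes $\EE_j$, $j\ge j_0$, and let $\pi_0$ be the projection on this finite-dimensional space. Let $\theta_j\in(-\pi,\pi]$ be the angle from $w_j(x)$ to $w_j(y)$, counted in the direction of $t_j(x)$. Define the following elements of $\EE_0\oplus l^2$:
$$
\Theta(x,y)=\big(\pi_0(y-x),\ (\rho_j\theta_j)_{j\ge j_0}\big),\qquad
T_xu=\big(\pi_0u,\ (dw_j(u)\cdot t_j(x))_{j\ge j_0}\big).
$$
Entries with $\rho_j=0$ are omitted, and $u$ belongs to the closure of $\{Y(x):Y\in\mathfrak a\}$.

The function $\|\Theta\|$ is continuous, since $\sum\rho_j^2<\infty$. A chord of a circle is comparable to the shorter arc, and $\sum_{j\ge j_0}j^{-2}$ is small. So (\ref{w}) shows that $\|\Theta(x,y)\|$ is comparable to $\|y-x\|$.

Differentiating (\ref{w}) along the flows gives $dw_j(u)=\pi_ju+O(\|u\|/j)$. Hence the operators $T_x$ are uniformly bounded. For fixed $Y\in\mathfrak a$, the vector $T_xY(x)$ is continuous in $x$, because its entries are continuous and its tails are uniformly small.

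For a finitely supported sequence $c=(c_j)_{j\geq j_0}$, let $Y_c=\sum c_jY_j$. By (\ref{Y}), $Y_c=\sum c_jt_j+O(j_0^{-1/2}\|c\|)$. Covering $X$ by finitely many coordinate neighborhoods, and taking $j_0$ large enough, we get
\begin{equation} \label{Yc}
|Y_c|\le C\|c\|,\qquad \|T_xY_c(x)-(0,c)\|\le\|c\|/10.
\end{equation}

\begin{lemma} \label{slope}
There are a constant $C_0$ and a compact neighborhood $U$ of $x_0$ in $X$ with the following property. For any distinct $x,y\in U$, there exists $Y\in\mathfrak a$ such that $|Y|\le C_0$ and
$$
\Big\|T_xY(x)-\frac{\Theta(x,y)}{\|\Theta(x,y)\|}\Big\|\le\frac12.
$$
\end{lemma}

\proof Otherwise, there are pairs $x_m\ne y_m$, tending to $x_0$, for which no such $Y$ with $|Y|\le m$ exists. Let $\xi_m$ be the corresponding unit vectors $\Theta/\|\Theta\|$. Passing to a subsequence, assume that the differences of the two curves, divided by $\|\Theta(x_m,y_m)\|$, converge weakly in $H^2$ to a field $u$.

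For any smooth map to a finite-dimensional space, the corresponding difference quotients converge to the value of its differential on $u$. On $X$, the speed and $A$ are constant and, for real $z$, the matrix $M(z)$ stays in a fixed compact submanifold, its $O(n+1)$-conjugacy class. Therefore $u\in W^2$. By Theorem \ref{dense}, $u$ lies in the closure of $\{Y(x_0):Y\in\mathfrak a\}$. Applying the same observation to $\pi_0$ and $w_j$, we see that $\xi_m$ converges weakly to $\xi=T_{x_0}u$.

Choose $Y\in\mathfrak a$ with $\|T_{x_0}Y(x_0)-\xi\|<1/4$. The $\EE_0$-component of $\xi_m-\xi$ tends to zero, and its $l^2$-component has norm at most 2. Let $c_m$ be a finite truncation of the latter, with error at most $1/m$. By (\ref{Yc}), the norms $|Y+Y_{c_m}|$ are bounded, and
$$
\|T_{x_m}(Y+Y_{c_m})(x_m)-\xi_m\|\le\frac14+\frac15+o(1).
$$
For large $m$, this is a contradiction.
\proofend

\paragraph{Proof of Proposition \ref{key}.}
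We use a penalized minimization in the manner of Ekeland \cite{Ek}. Let $\psi(x)=\inf\{\varepsilon:\ x\in V_\varepsilon(x_0)\}\in[0,\infty]$. This function is lower semicontinuous, $\psi(x_0)=0$, and $\psi(e^Yx)\le\psi(x)+|Y|$.

Given $y$ close to $x_0$, let $x$ be a minimum point on $U$ of the function
$$
\|\Theta(x,y)\|+\frac{\psi(x)}{4C_0}.
$$
The minimum does not exceed $\|\Theta(x_0,y)\|$, so $x$ is close to $y$ and lies in the interior of $U$.

Suppose that $x\ne y$, and move $x$ along the field $Y$ from Lemma \ref{slope}. Reducing an angle to $(-\pi,\pi]$ does not increase its absolute value. Hence, as $\tau\to+0$,
$$
\|\Theta(e^{\tau Y}x,y)\|\le\|\Theta(x,y)-\tau T_xY(x)\|+o(\tau)\le\|\Theta(x,y)\|-\frac{\tau}{2}+o(\tau).
$$
The second term of our function increases by at most $\tau/4$, which contradicts minimality. Thus $x=y$, and $\psi(y)\le4C_0\|\Theta(x_0,y)\|$. The right hand side tends to zero as $y\to x_0$.
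\proofend

\paragraph{Proof of Theorem \ref{main} (v).}
The maps $e^Y$ commute, so each of them sends $V_\varepsilon(x_0)$ into the closed $\varepsilon$-ball about the image of $x_0$. By Proposition \ref{key}, they form an equicontinuous group of homeomorphisms of $X$. By the Arzel\`a--Ascoli theorem, its closure $\cal G$ is a compact metrizable group. This group is abelian and connected.

By Proposition \ref{key}, the orbits of $\cal G$ are open. So they are the connected components of $X$, and there are finitely many of them. Each one is a quotient group of $\cal G$, on which the flows act by translations. It is locally connected, because the sets $V_\varepsilon(x_0)$ are connected neighborhoods of diameter at most $2\varepsilon$. By Pontryagin's theorem \cite{Po}, a compact, metrizable, connected and locally connected abelian group is a product of at most countably many circles.

If ${\cal B}_\ell$ is defined on $X$, it permutes the components, and some power of it preserves each of them. By Lemma \ref{flows}, this power commutes with $\cal G$, that is, with all translations of a component. Hence it is itself a translation.

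Finally, if $\rho_j=0$, then $M(z_j)$ is conjugate to $g_je^\xi$ with $\xi$ central in $\mathfrak c$, and so $\Delta(z_j)=0$. For a strongly regular curve, all $\rho_j$ are therefore positive. By (\ref{Yc}), the vectors $Y_j(x_0)\in W$, $j\ge j_0$, are linearly independent. This completes the proof of (iv). It also shows that the maps $c\mapsto e^{Y_c}x_0$ embed small cubes of every dimension in the torus.
\proofend

\begin{remark} \label{circle}
{\rm We have shown that the joint orbits of the flows are dense in the components of the level set of a regular curve. This fails without regularity. Take the twice traversed unit circle in $\R^3$ and $\ell=2/\sqrt3$; the transforms of multiple circles are studied in \cite{BLPT}. In the moving frame, $M(z)$ is a rotation through the angle $4\pi\sqrt{1+z^2}$, so $M(i/\ell)=1$. The corresponding curves form a connected family in one level set, parameterized by $r(0)\in S^2$. This family contains a double circle, obtained when the rear end rests on the axis, and it contains plane curves of non-constant curvature. But the flows commute with rotations and with shifts of the parameter, so they take a double circle only to double circles.
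}
\end{remark}

\end{document}
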